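\documentclass[11pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[tmargin=25mm,bmargin=25mm,rmargin=30mm,lmargin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\baselinestretch}{1.15}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\V}[1]{\ensuremath{|#1|}}
\newcommand{\E}[1]{\ensuremath{\Vert #1\Vert}}
\newcommand{\CR}[1]{\ensuremath{\textsf{\textup{cr}}(#1)}}
\DeclareMathOperator{\vol}{vol}

\title{\bf A Short Proof of the Tight Bound on the\\ Crossing Number of Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Kawarabayashi, Mohar and Wood proved that, for each fixed graph $H$, an $H$-minor-free graph with $n$ vertices and maximum degree $\Delta$ can be drawn in the plane with $O(\Delta n)$ crossings. We give a short proof of this theorem. An elementary merging argument divides the vertices into $O(n/\Delta)$ parts, each incident with $O(\Delta)$ edges, so that the quotient is still $H$-minor-free. The Graph Minor Structure Theorem is applied only to this quotient, and with no regard to degrees. A crude count, amounting to $O(\Delta^2)$ crossings per part, then gives the result.
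\end{abstract}

\section{Introduction}
\label{Intro}

For a graph\footnote{Graphs are finite and simple; multigraphs may have parallel edges but no loops. We write $\V{G}$, $\E{G}$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.} $G$, the \emph{crossing number} $\CR{G}$ is the fewest crossings with which $G$ can be drawn\footnote{In a \emph{drawing}, vertices are distinct points, each edge is a simple curve that joins its ends and avoids all other vertices, and no three edges share an interior point. A \emph{crossing} is an interior point shared by two edges.} in the plane. Schaefer~\cite{Schaefer} surveys the subject. We are concerned with classes of graphs in which, for fixed maximum degree, the crossing number grows only linearly with the number of vertices. Graphs on a fixed surface form such a class, as shown by Pach and T\'oth~\cite{PT} for orientable surfaces and by B\"or\"oczky, Pach and T\'oth~\cite{BPT} in general.

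\begin{theorem}[\cite{PT,BPT}]
\label{Genus}
For each integer $\gamma\geq0$ there exists $c_\gamma$ such that all graphs $G$ of Euler genus\footnote{The sphere with $a$ handles and $b$ cross-caps has \emph{Euler genus} $2a+b$. The Euler genus of a graph or multigraph is the least Euler genus of a surface in which it embeds.} at most $\gamma$ satisfy
$$\CR{G}\;\leq\; c_\gamma\sum_{v\in V(G)}\deg(v)^2.$$
\end{theorem}

Wood and Telle~\cite{WT} moved from surfaces to arbitrary excluded minors.\footnote{A \emph{minor} of $G$ is a graph obtainable from $G$ by deleting vertices, deleting edges and contracting edges. We call $G$ \emph{$H$-minor-free} if none of its minors is isomorphic to $H$.} They proved that $H$-minor-free graphs have crossing number $O(\Delta(G)^2\,\V{G})$, and asked about the correct dependence on the degree. The answer was found by Dujmovi\'c, Kawarabayashi, Mohar and Wood~\cite{DKMW}.

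\begin{theorem}[\cite{DKMW}]
\label{Main}
For each graph $H$ there exists $c=c(H)$ such that all $H$-minor-free graphs $G$ satisfy
$$\CR{G}\;\leq\; c\,\Delta(G)\cdot\V{G}.$$
\end{theorem}

They also showed that this order of magnitude is attained, already for $H=K_{3,3}$. Their proof of Theorem~\ref{Main} keeps track of the degree through every stage of the Graph Minor Structure Theorem. It draws an auxiliary graph for each piece of the structure. This uses convex drawings for the vortices, an edge-insertion lemma for the apices, and a refinement of the structure theorem to locate the cliques at which other pieces attach. The drawings are then nested, and the edges that travel through several pieces are ordered so that they do not cross repeatedly. Dujmovi\'c and La Rose~\cite{DL} adapted this scheme to straight-line drawings, for excluded minors with crossing number at most one.

This paper gives a proof of Theorem~\ref{Main} that needs none of these steps. Let $n=\V{G}$ and $\Delta=\Delta(G)$. Wood and Telle obtain their bound by routing $G$ through $O(n)$ discs, each visited by $O(\Delta)$ edges, and letting any two edges in a disc cross. We keep this crude count, but reduce the number of discs. A disc costs $O(\Delta^2)$ crossings whether it serves one vertex of degree $\Delta$ or many vertices whose degrees add up to $\Delta$. In Section~\ref{Partitions} we therefore group the vertices into $O(n/\Delta)$ such sets, without creating an $H$-minor. Then $O(n/\Delta)$ discs suffice, and the number of crossings is $O(\Delta^2\cdot n/\Delta)$. Section~\ref{Drawings} does the routing, and Section~\ref{Minors} obtains the discs from the structure theorem and completes the proof.

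We rely on three published theorems, all of which are also used in~\cite{DKMW}: Theorem~\ref{Genus}, Mader's theorem that minor-free graphs are sparse, and the structure theorem in its basic form.

The contribution here is the reduction just described; its ingredients have precedents. Shrinking a minor-free graph by merging small sets that are adjacent, or have the same neighbours, appears in the separator algorithm of Reed and Wood~\cite{RW}. The way we count neighbourhoods is standard; see~\cite{Gajarsky,BKW}. Lemmas~\ref{Draw}, \ref{Piece} and~\ref{Decomp} follow ideas of Wood and Telle~\cite{WT}, who proved that $H$-minor-free graphs have planar decompositions of bounded width and linear order. Indeed, Theorem~\ref{Main} follows from their result, Lemma~\ref{Merge}, and the planar case of Lemma~\ref{Draw}. We do not assume their result. A weaker version, in which the surfaces are left in place, is enough for us and is quick to prove. Our argument does not settle their conjecture that the bound $O(\sum_v\deg(v)^2)$ holds for every excluded minor.

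\section{Partitions with Few Parts}
\label{Partitions}

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Equivalently, its vertices can be ordered so that each has at most $d$ earlier neighbours. Such a graph on $t$ vertices has at most $dt$ edges. It also has at most $2^dt+1$ cliques, because a non-empty clique consists of its last vertex and some earlier neighbours of that vertex. Mader~\cite{Mader} proved that for each graph $H$ there is an integer $d=d(H)$ such that all $H$-minor-free graphs are $d$-degenerate.

The \emph{volume} of a set $X\subseteq V(G)$ is
$$\vol(X):=\sum_{v\in X}\deg_G(v).$$
The \emph{quotient} of a partition of $V(G)$ is the graph whose vertices are the parts, where two distinct parts are adjacent if some edge of $G$ has an end in each. The parts need not induce connected subgraphs.

\begin{lemma}
\label{Merge}
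Let $G$ be an $H$-minor-free graph with maximum degree $\Delta\geq1$, and let $d=d(H)$. Then $V(G)$ has a partition into at most $2^{d+3}\,\E{G}/\Delta$ parts, each of volume at most $2\Delta$, whose quotient is $H$-minor-free.
\end{lemma}

\begin{proof}
Consider the partitions whose parts have volume at most $2\Delta$ and whose quotient is $H$-minor-free. The partition into singletons is one of them. Choose one with the fewest parts, and let $Q$ be its quotient. Call a part \emph{heavy} if its volume exceeds $\Delta$, and \emph{light} otherwise. The number $t$ of heavy parts is at most $2\E{G}/\Delta$.

The union of two light parts has volume at most $2\Delta$. If they are adjacent in $Q$, then merging them contracts an edge of $Q$. If they have the same neighbourhood in $Q$, then merging them has the effect of deleting one of them from $Q$. In both cases the quotient stays $H$-minor-free, contrary to our choice. So the light parts have only heavy neighbours, and their neighbourhoods are pairwise distinct.

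Start with the edgeless graph $M$ on the heavy parts, and examine the light parts one at a time. If the current part has two neighbours in $Q$ that are not yet adjacent in $M$, then join one such pair in $M$ and call the part \emph{used}. The final graph $M$ is a minor of $Q$, since its edges correspond to paths of length two through distinct used parts. Hence $M$ is $d$-degenerate. The number of used parts is $\E{M}\leq dt$. The neighbourhoods of the unused light parts are distinct cliques of $M$, so there are at most $2^dt+1$ of them. Since $\E{G}\geq\Delta$,
\begin{equation*}
\V{Q}\;\leq\; t+dt+2^dt+1\;\leq\;2^{d+1}t+1\;\leq\;2^{d+3}\,\E{G}/\Delta.\qedhere
\end{equation*}
\end{proof}

\section{From Decompositions to Drawings}
\label{Drawings}

We use graph-indexed decompositions, as in Diestel and K\"uhn~\cite{DK} and Wood and Telle~\cite{WT}. Let $D$ be a graph, whose vertices we call \emph{nodes}, and let each node $x$ carry a \emph{bag} $B_x\subseteq V(G)$. For $v\in V(G)$, write $D(v)$ for the subgraph of $D$ induced by the nodes whose bags contain $v$. We call $D$ a \emph{decomposition} of $G$ if:
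\begin{itemize}
\item each $D(v)$ is non-empty and connected, and
\item whenever $vw\in E(G)$, the subgraphs $D(v)$ and $D(w)$ \emph{touch}, meaning that they share a node or are joined by an edge of $D$.
\end{itemize}
Its \emph{order} is $\V{D}$ and its \emph{width} is $\max_x|B_x|$. The \emph{block genus} of a graph or multigraph is the largest Euler genus of one of its blocks. Adding a bridge does not increase the block genus.

Theorem~\ref{Genus} extends at once to every multigraph $J$ of block genus at most $\gamma$:
\begin{equation}
\label{Multi}
\CR{J}\;\leq\;3c_\gamma\sum_{x\in V(J)}\deg_J(x)^2.
\end{equation}
To see this, subdivide each edge of a block once. This makes the block simple, preserves its genus and crossing number, and at most triples its sum of squared degrees. Now apply Theorem~\ref{Genus} and sum over the blocks. The crossing number is additive over blocks, and the degrees of a vertex $x$ in the blocks containing it add up to $\deg_J(x)$, which gives~\eqref{Multi}.

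\begin{lemma}
\label{Draw}
If a graph $G$ has a decomposition $D$ of block genus at most $\gamma$, then
$$\CR{G}\;\leq\;(12c_\gamma+1)\sum_{x\in V(D)}\vol(B_x)^2.$$
\end{lemma}

\begin{proof}
Give each vertex $v$ of $G$ a \emph{home} node in $D(v)$. For each edge $vw$ of $G$, choose a path in $D$ from the home of $v$ to the home of $w$ that uses only nodes of $D(v)$ and $D(w)$. Call it the \emph{route} of $vw$; it may consist of a single node. If this route contains $x$, then $v\in B_x$ or $w\in B_x$. So at most $\vol(B_x)$ routes contain $x$.

Form a multigraph $J$ from $D$ by replacing each edge with one copy for every route that uses it. Then $J$ has block genus at most $\gamma$, and $\deg_J(x)\leq2\vol(B_x)$ for every node $x$. By~\eqref{Multi}, $J$ has a drawing with at most $12c_\gamma\sum_x\vol(B_x)^2$ crossings.

Erase this drawing inside a small disc around each node $x$, leaving a loose end on the boundary for each edge of $J$ at $x$. Place the vertices whose home is $x$ inside the disc, in general position. Each edge of $G$ whose route contains $x$ can now be completed within the disc by one straight segment, which joins two loose ends, or a loose end and a vertex, or two vertices. These segments form at most $\vol(B_x)^2$ crossing pairs. Every edge of $G$ is now represented by a curve between its ends. Perturbing away any triple points and cutting out any loops gives a drawing of $G$ within the stated bound.
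\end{proof}

\section{Graphs with an Excluded Minor}
\label{Minors}

It remains to find decompositions of bounded width, bounded block genus and linear order. Degrees play no part in this task.

Let $h\geq1$ be an integer. A graph $G$ is \emph{$h$-almost embeddable} if there is a set $A$ of at most $h$ vertices (the \emph{apices}) such that $G-A$ is the union of a graph $S$ and at most $h$ pairwise disjoint graphs $W_i$ (the \emph{vortices}) with the following properties.
\begin{itemize}
\item $S$ is embedded in a surface of Euler genus at most $h$.
\item The surface contains pairwise disjoint closed discs $R_i$, one for each vortex. The embedded graph $S$ meets $R_i$ exactly in the vertices of $V(S)\cap V(W_i)$, and these lie on the boundary of $R_i$.
\item These vertices can be listed as $u_1,\dots,u_s$, in their order around $R_i$, so that $W_i$ has a path decomposition\footnote{That is, a sequence of subsets of $V(W_i)$ such that each vertex lies in a non-empty interval of the sequence, and the ends of each edge lie in a common set.} $(Y_{u_1},\dots,Y_{u_s})$ with $u_j\in Y_{u_j}$ and $|Y_{u_j}|\leq h$ for all $j$.
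\end{itemize}

\begin{lemma}
\label{Piece}
Every $h$-almost embeddable graph $G$ has a decomposition of block genus at most $h$, width at most $34h^2$ and order at most $\V{G}+1$, in which each clique of $G$ is contained in a bag.
\end{lemma}

\begin{proof}
Let $D$ be obtained from $S$ by adding, for each vortex, the missing edges of the path $u_1\dots u_s$. These edges can be drawn in the disc of the vortex, so $D$ has Euler genus at most $h$. Give a node $x$ the bag $Y_x$ if $x$ lies in a vortex, and the bag $\{x\}$ otherwise. This is a decomposition of $G-A$. Add a new node with an empty bag, and join it by one bridge to each component of $D$. Now $D$ is non-empty and connected, so adding $A$ to every bag gives a decomposition of $G$. It has block genus at most $h$, width at most $2h$ and order at most $\V{G}+1$.

We next enlarge the bags to capture the cliques. A subgraph of $G$ on $k\geq1$ vertices has at most $hk$ edges incident with apices, at most $hk$ edges in vortices, and, by Euler's formula, at most $3k+3h\leq6hk$ edges in $S$. Hence $G$ is $16h$-degenerate. Order $V(G)$ so that each vertex has at most $16h$ earlier neighbours, and add to each bag the earlier neighbours of all its original members. The width becomes at most $2h(16h+1)\leq34h^2$. The new $D(v)$ consists of the nodes of the old $D(v)$ and of the old $D(w)$ for the later neighbours $w$ of $v$. Each such $D(w)$ is connected and touches $D(v)$, so we still have a decomposition. A non-empty clique is contained in every bag that originally contained its last vertex.
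\end{proof}

We state the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS} as follows. The graphs $G_i$ are the summands of the usual clique-sum formulation, or equivalently the torsos of the tree decomposition in \cite[Section~12.6]{Diestel}, listed with parents before children.

\begin{theorem}[\cite{RS}]
\label{Structure}
For each graph $H$ there is an integer $h=h(H)\geq1$ with the following property. Every $H$-minor-free graph is a spanning subgraph of a union $G_1\cup\dots\cup G_r$ of $h$-almost embeddable graphs such that, for each $i\geq2$, the set
$$C_i:=V(G_i)\cap V(G_1\cup\dots\cup G_{i-1})$$
has at most $h$ vertices and is a clique both in $G_i$ and in some $G_j$ with $j<i$.
\end{theorem}

\begin{lemma}
\label{Decomp}
Let $h=h(H)$. Every non-empty $H$-minor-free graph $Q$ has a decomposition of block genus at most $h$, width at most $34h^2$ and order at most $(h+2)\V{Q}$.
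\end{lemma}

\begin{proof}
Apply Theorem~\ref{Structure} to $Q$. If $V(G_i)=C_i$, then $G_i$ is a subgraph of an earlier $G_j$ and can be discarded. So we may assume that each $G_i$ contributes a new vertex, whence $r\leq\V{Q}$.

Take disjoint decompositions $D_1,\dots,D_r$ of $G_1,\dots,G_r$ from Lemma~\ref{Piece}. For each $i\geq2$, choose $j<i$ such that $C_i$ is a clique in $G_j$. Both $D_i$ and $D_j$ have a node whose bag contains $C_i$; join these two nodes by an edge. The only vertices that $G_i$ shares with earlier graphs are those in $C_i$. So, by induction on $i$, the result is a decomposition of $G_1\cup\dots\cup G_r$, and hence of $Q$. The new edges are bridges and no bag has changed, so the block genus and width are as claimed. The order is at most
\begin{equation*}
\sum_{i=1}^r\big(\V{G_i}+1\big)\;\leq\;\V{Q}+(h+1)r\;\leq\;(h+2)\V{Q}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
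Let $d=d(H)$ and $h=h(H)$. Let $G$ be $H$-minor-free with maximum degree $\Delta$; we may assume that $\Delta\geq1$. Let $Q$ be the quotient of the partition given by Lemma~\ref{Merge}, and let $D$ be the decomposition of $Q$ given by Lemma~\ref{Decomp}. Each bag of $D$ is a set of parts; replace it by the union of those parts. The ends of any edge of $G$ lie in equal or adjacent parts, so this turns $D$ into a decomposition of $G$. Since $\E{G}\leq d\,\V{G}$, for every node $x$ we have
$$\vol(B_x)\;\leq\;68h^2\Delta\qquad\text{and}\qquad\V{D}\;\leq\;(h+2)\,2^{d+3}d\,\V{G}/\Delta.$$
Lemma~\ref{Draw} now gives
$$\CR{G}\;\leq\;(12c_h+1)\,(68h^2\Delta)^2\,(h+2)\,2^{d+3}d\,\V{G}/\Delta\;=\;c\,\Delta\cdot\V{G},$$
where $c$ depends only on $H$.
\end{proof}

\end{document}
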